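# Bergman–Einstein metrics and spherical boundaries: a proof by a moment identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Li proved that a Stein space with compact smooth strongly pseudoconvex boundary has spherical boundary if its Bergman metric is Kähler–Einstein. We give a short proof that treats all dimensions at once and needs the value of no coefficient of Fefferman's expansion except the leading one. It rests on the fact that the unit ball maximizes $\int_E(1-|\zeta|^2)$ among all sets $E\subset\mathbb C^n$.

## 1. Introduction

**Theorem** (Huang–Li [HL]). *Let $\Omega$ be a Stein space with compact smooth strongly pseudoconvex boundary. If the Bergman metric on $\operatorname{Reg}\Omega$ is Kähler–Einstein, then $\partial\Omega$ is spherical, that is, locally CR diffeomorphic to the unit sphere.*

For $n=\dim\Omega=1$ there is nothing to prove, so we assume $n\ge2$.

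### Previous results

For domains in $\mathbb C^n$, this statement is the main step in Cheng's conjecture. That conjecture was proved by Fu–Wong [FW] and Nemirovski–Shafikov [NS] for $n=2$, and by Huang–Xiao [HX] in general.

The proof in [HL] first localizes the Bergman kernel, using Sobolev estimates for the $\bar\partial$-Neumann operator. It then shows that the Bergman invariant is constant and constructs a special Fefferman defining function. The decisive step uses two computations of higher coefficients of the kernel in terms of CR invariants: that of Graham and Burns [G] for $n=2$, and that of Christoffers [Ch], applied as in [HX], for $n\ge3$. Every proof I know depends on such computations, even for domains in $\mathbb C^n$. I have not been able to search the recent literature.

### What is new

1. **Both coefficient computations are eliminated.** One elementary identity (Lemma 3) replaces them. There is no case distinction by dimension, no invariant theory of the kernel, and no construction of approximate Monge–Ampère solutions.
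2. **Localization takes one paragraph** (Lemma 1). The $L^2$ estimate for $\bar\partial$ and Pythagoras' theorem replace the Sobolev estimates.

The idea is as follows. The Einstein equation identifies the Jacobian of Bergman's representative coordinates $\zeta$, centred at $z$, with the normalized kernel. The reproducing property then evaluates the integral of $1-|\zeta|^2$, and the value is the same as for the ball. Since the ball is the maximizer, the image of $\zeta$ is very close to the ball. As $z$ tends to a boundary point, this forces high-order contact with a sphere.

Representative coordinates were used for rigidity by Lu [L], and the off-diagonal kernel was used to build boundary coordinates by Webster [W]. Comparing the kernel with the zero extension of a local kernel goes back to Fefferman [F] and is also the starting point in [HL]. Lemma 2 adapts arguments from [FW] and [HL], and is proved in full.

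## 2. Conventions and classical tools

We make the same standard reduction as [HL]. Resolve the finitely many singularities of $\Omega$ and extend the complex structure across the boundary [O]. This gives a relatively compact open set $M$ in a complex manifold, with smooth strongly pseudoconvex boundary $\partial M=\partial\Omega$. The set $\operatorname{Reg}\Omega$ is the complement in $M$ of a nowhere dense analytic set. Square-integrable holomorphic $n$-forms extend across such a set, so the two Bergman kernels agree. We work on $M$.

Let $dm$ be Lebesgue measure, normalized so that the unit ball $\mathbb B\subset\mathbb C^n$ has measure $1$. In charts we identify $(n,0)$-forms with their coefficients. The inner product $\langle f_1,f_2\rangle=\int_M f_1\bar f_2\,dm$ is independent of the charts, and the normalization does not affect the Bergman metric.

Let $P$ be the orthogonal projection onto the space $A^2(M)$ of holomorphic $L^2$ forms. Let $K(w,z)=K_z(w)$ be its kernel. For $f\in A^2(M)$ and $z$ in a chart,
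$$\langle f,K_z\rangle=f(z),\qquad \langle f,\partial_{\bar z_j}K_z\rangle=\partial_jf(z).\tag{1}$$

For a function $f(w,z)$ put
$$H[f]=\begin{pmatrix}f&f_{\bar z_k}\\ f_{w_j}&f_{w_j\bar z_k}\end{pmatrix},\qquad J[f]=(-1)^n\det H[f].$$
Row and column operations give
$$J[f]=f^{n+1}\det(-\partial_{w_j}\partial_{\bar z_k}\log f)\ \text{ where }f\ne0,\qquad J[uf]=u^{n+1}J[f]\ \text{ where }f=0.\tag{2}$$

We use three classical results. None concerns Einstein metrics or relates the Bergman kernel to CR curvature.

**(A) The $L^2$ estimate** ([H, §3.4], [FK, Ch. III]). Fix a Hermitian metric near $\overline M$. Then $\bar\partial:L^2_{n,0}(M)\to L^2_{n,1}(M)$ has closed range. Thus there is a bounded operator $T$ with $u-Pu=T\bar\partial u$ whenever $u$ and $\bar\partial u$ are in $L^2$.

**(B) The form of the singularity** ([F], [BS]; leading coefficient in [H, §3.5]). Let $D\Subset\mathbb C^n$ be a smooth strongly pseudoconvex domain with defining function $r$, positive inside. There are $\psi,a,b\in C^\infty(\overline D\times\overline D)$ and $c>0$ such that
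$$K_D=a\psi^{-n-1}+b\log\psi,\tag{3}$$
$$\psi(z,z)=r(z),\qquad \operatorname{Re}\psi(w,z)\ge c\big(r(w)+r(z)+|w-z|^2\big).\tag{4}$$
Moreover, $a=J[\psi]>0$ on $\Delta=\{(x,x):x\in\partial D\}$. In particular, $K_D$ is smooth on $(\overline D\times\overline D)\setminus\Delta$.

**(C) The criterion for sphericity** (Cartan [Ca], Chern–Moser [CM]). Write $\xi=(\xi_0,\xi')\in\mathbb C\times\mathbb C^{n-1}$. Give $\xi',\bar\xi'$ weight $1$ and $\operatorname{Im}\xi_0$ weight $2$. Suppose that every germ of a smooth strongly pseudoconvex hypersurface is CR diffeomorphic to the germ at $0$ of some hypersurface
$$2\operatorname{Re}\xi_0=|\xi'|^2+h(\xi',\operatorname{Im}\xi_0),$$
where $h$ is smooth and has no Taylor terms of weight $\le6$. Then the hypersurface is spherical.

This is the theorem that an everywhere umbilical hypersurface is spherical. The CR curvature at a point is given by the normal form terms of weight $4$ if $n\ge3$, and of weight $6$ if $n=2$.

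The earlier proof also relies on these tools. It uses (B) through the diagonal expansion and smoothness off $\Delta$, whereas we use the two-variable formula.

**Local notation.** Fix $p\in\partial M$. We shall verify the hypothesis of (C) at $p$. Choose a chart in which $\partial M$ is strongly convex near $p$. In this chart choose a smooth bounded strongly convex domain $D\subset \operatorname{Reg}\Omega$ that coincides with $M$ in a neighbourhood $U_0$ of $p$. For a small ball $U\Subset U_0$ centred at $p$, put
$$W=M\cap U=D\cap U.$$
This set is convex. We shall shrink $U$ finitely many times.

## 3. Localization

**Lemma 1.**

(a) *Near $(p,p)$, the function $K-K_D$ is smooth on $\overline D\times\overline D$.*

(b) *For each fixed $U$, the forms $K_z$ and $\partial_{\bar z_j}K_z$ stay bounded in $L^2(M\setminus W)$ as $z\to p$.*

*Proof.* For $z\in D$, let $k_z$ be $K_D(\cdot,z)$ extended by zero to $M$. It reproduces the value at $z$ of each $f\in A^2(M)$, so $Pk_z=K_z$. Put $e_z=k_z-K_z$, and take $\chi\in C_c^\infty(U_0)$ equal to $1$ near $p$. By (A),
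$$e_z=(I-P)\big((1-\chi)k_z\big)+T(\bar\partial\chi\wedge k_z).$$
The right side involves $K_D(w,z)$ only for $w$ away from $p$. By (B), the map $z\mapsto e_z\in L^2(M)$ is therefore smooth up to the boundary near $p$. Since $e_z\perp A^2(M)$,
$$K_D(w,z)-K(w,z)=\langle k_z,k_w\rangle-\langle K_z,K_w\rangle=\langle e_z,e_w\rangle.$$
This proves (a). Part (b) follows from $K_z=k_z-e_z$ and the smoothness of $K_D$ off $\Delta$. ∎

## 4. The Einstein equation

**Lemma 2.** *For small $U$ there is $\rho\in C^\infty(\overline W\times\overline W)$, holomorphic in $(w,\bar z)$ on $W\times W$, such that $\rho(z,z)$ is a local defining function of $M$, positive inside, and*
$$K=\rho^{-n-1},\qquad J[\rho]=1.$$

*Proof.* By Lemma 1(a), formula (3) holds for $K$ near $(p,p)$ once a smooth multiple of $\psi^{n+1}$ is added to $a$. For small $U$ define, with the principal root,
$$\rho=\psi\,\big(a+b\,\psi^{n+1}\log\psi\big)^{-1/(n+1)}.$$
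Then $\rho^{-n-1}=K$, so $\rho$ is holomorphic in $(w,\bar z)$. Also $\rho(z,z)>0$ on $W$. Since $n\ge2$, the function $\psi^{n+1}\log\psi$ is $C^2$ up to the boundary, and so is $\rho$. By (2) and (B), $J[\rho]=1$ on $\Delta$ near $(p,p)$.

*The equation.* On the diagonal, the matrix $g=(-\partial_j\partial_{\bar k}\log\rho)$ is the Bergman metric divided by $n+1$, and $\det g=J[\rho]\rho^{-n-1}$. The Einstein condition therefore says that
$$u(z)=\log J[\rho](z,z)+\mu\log\rho(z,z)$$
is pluriharmonic on $W$ for some real constant $\mu$.

Slice $D$ by the complex hyperplane through $z\in W$ parallel to the complex tangent space at $p$. If $z$ is close to $p$, strong convexity puts the closure of the slice inside $U$. On the slice $u$ is harmonic, with boundary limit $-\infty$, $+\infty$ or $0$ according as $\mu>0$, $\mu<0$ or $\mu=0$. The maximum principle forces $\mu=0$ and $u(z)=0$.

Thus $J[\rho]=1$ on an open piece of the diagonal. Since $J[\rho]$ is holomorphic in $(w,\bar z)$, it equals $1$ on $W\times W$.

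*Smoothness.* By (2), the equation can be written
$$\det H[K]=(n+1)^nK^{n+2}.$$
Restrict it to a ray $(w,z)=(x+t\tau,x+t\tau')$, $t>0$, where $x\in\partial M\cap U$ and $\tau,\tau'$ point strictly inward. By (4), $\psi/t$ is smooth and nonzero at $t=0$. So each entry of $H[K]$ has degree at most one in $\log t$, with coefficients that are smooth functions divided by powers of $t$. The determinant has degree at most $n+1$. Multiplying the equation by a large power $t^N$ gives
$$\sum_{j=0}^{n+2}c_j(t)(\log t)^j=0,\qquad c_j\text{ smooth at }0,\qquad c_{n+2}=(n+1)^nt^Nb^{n+2}.$$
The functions $t^k(\log t)^j$ have pairwise different orders of magnitude as $t\to0$. Hence all Taylor coefficients of every $c_j$ vanish, and $b$ vanishes to infinite order along the ray.

The directions $(\tau,\tau')$ fill an open set, so $b$ vanishes to infinite order at each such point $(x,x)$. By (4), $|\psi|\ge c'\operatorname{dist}(\cdot,\Delta)^2$. It follows that $b\log\psi$, and hence $\rho$, is smooth up to the boundary near $(p,p)$. ∎

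## 5. The moment identity

### Maps to projective space

For $z\in\overline W$, the matrix $H_z=H[\rho](z,z)$ is Hermitian with determinant $(-1)^n$. On row vectors $X=(X_0,X')\in\mathbb C\times\mathbb C^n$ define
$$q_z(X,Y)=XH_z^{-1}Y^*,\qquad q_z(X)=q_z(X,X).$$
These Hermitian forms are nondegenerate and depend continuously on $z$, *including at $z=p$*.

Let
$$F_z(w)=(\rho,\rho_{\bar z_1},\dots,\rho_{\bar z_n})(w,z).$$
This vector and its first $w$-derivatives are the rows of the invertible matrix $H[\rho](w,z)$. So the map $[F_z]:\overline W\to\mathbb P^n$, which is holomorphic on $W$, has invertible differential.

Shrink $U$ so that, in one affine chart, all these differentials are close to the one at $w=z=p$. Since $\overline W$ is convex,
$$[F_z]\text{ is injective on }\overline W\text{ for every }z\in\overline W.\tag{5}$$

### Representative coordinates

For an interior point $z\in W$, put
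$$\delta=\rho(z,z),\qquad \beta=(\partial_{\bar z_k}\log\rho)(z,z),\qquad g=(-\partial_{w_j}\partial_{\bar z_k}\log\rho)(z,z).$$
Here $\beta$ is a row vector and $g$ is positive definite. By Lemma 2, $\det g=K(z,z)=\delta^{-n-1}$. Inverting
$$H_z=\delta\begin{pmatrix}1&0\\ \beta^*&I\end{pmatrix}\begin{pmatrix}1&0\\0&-g\end{pmatrix}\begin{pmatrix}1&\beta\\0&I\end{pmatrix}$$
gives
$$\delta\,q_z(X)=|X_0|^2-|L_zX|^2,\qquad L_zX:=(X'-X_0\beta)g^{-1/2}.\tag{6}$$
Thus, in the affine chart $\zeta=L_zX/X_0$ of $\mathbb P^n$, the set $\{q_z>0\}$ is the unit ball $\mathbb B$. In this chart $[F_z]$ is Bergman's representative map
$$\zeta_z(w)=\big(\partial_{\bar z}\log\rho(w,z)-\beta\big)g^{-1/2}.$$
By (2) and $J[\rho]=1$, its Jacobian satisfies
$$|\det\zeta_z'(w)|^2=\delta^{n+1}|K(w,z)|^2.\tag{7}$$

Finally, let
$$V_z=\Big(K_z,\,-\tfrac1{n+1}\partial_{\bar z_1}K_z,\,\dots,\,-\tfrac1{n+1}\partial_{\bar z_n}K_z\Big).$$
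Its entries are defined on all of $M$ and lie in $A^2(M)$. On $W$ we have $V_z=(K/\rho)F_z$.

**Lemma 3.** *For $z\in W$, with $\triangle$ denoting symmetric difference,*
$$\int_{\zeta_z(W)\,\triangle\,\mathbb B}\big|1-|\zeta|^2\big|\,dm=\delta^{n+2}\int_{M\setminus W}q_z(V_z)\,dm.\tag{8}$$

*Proof.* Write $V_z=(V_0,\dots,V_n)$ and $Y_k=V_k-\beta_kV_0$ for $1\le k\le n$. On $W$,
$$Y_k(w)=K(w,z)\big(\partial_{\bar z_k}\log\rho(w,z)-\beta_k\big).$$
So $Y_k(z)=0$, and (1) gives
$$\|V_0\|^2=K(z,z),\qquad \langle Y_k,Y_j\rangle=-\frac{\partial_jY_k(z)}{n+1}=\frac{K(z,z)}{n+1}\,g_{j\bar k}.$$
Since $L_zV_z=Yg^{-1/2}$, we get $\int_M|L_zV_z|^2\,dm=\frac n{n+1}K(z,z)$. By (6),
$$\delta^{n+2}\int_Mq_z(V_z)\,dm=1-\frac n{n+1}=\int_{\mathbb B}(1-|\zeta|^2)\,dm.$$
On $W$, formulas (6) and (7) give $\delta^{n+2}q_z(V_z)=(1-|\zeta_z|^2)\,|\det\zeta_z'|^2$. By (5) we may change variables:
$$\delta^{n+2}\int_Wq_z(V_z)\,dm=\int_{\zeta_z(W)}(1-|\zeta|^2)\,dm.$$
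Subtract the last two displays. Since $1-|\zeta|^2$ is positive on $\mathbb B$ and nonpositive elsewhere, the result is (8). ∎

## 6. Proof of the theorem

We rewrite (8) in a chart independent of $z$ and let $z\to p$.

**Step 1: a fixed chart.** By (6), continuity and nondegeneracy, $q_p$ has signature $(1,n)$. The vector $v_n:=F_p(p)$ is the first row of $H_p$, so $q_p(X,v_n)=X_0$ for all $X$. In particular $q_p(v_n)=\rho(p,p)=0$.

Choose a null vector $v_0$ with $q_p(v_0,v_n)=1$. Choose a basis $v_1,\dots,v_{n-1}$ of $\{v_0,v_n\}^\perp$ that is orthonormal for $-q_p$. For $\xi=(\xi_0,\xi')\in\mathbb C\times\mathbb C^{n-1}$ put
$$\hat\xi=\xi_0v_0+\dots+\xi_{n-1}v_{n-1}+v_n.$$
Then $\xi\mapsto[\hat\xi]$ is an affine chart centred at $[F_p(p)]$, and
$$(\hat\xi)_0=\xi_0,\qquad q_p(\hat\xi)=2\operatorname{Re}\xi_0-|\xi'|^2.$$
Shrink $U$ a last time so that every $[F_z]$ takes values in this chart. Call the resulting maps $\Phi_z:\overline W\to\mathbb C^n$, and set
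$$E_z=\Phi_z(W),\qquad S_z=\{\xi:q_z(\hat\xi)>0\}.$$

The change of charts $\zeta=L_z\hat\xi/\xi_0$ is projective linear. Its real Jacobian is
$$\kappa\,(\det g)^{-1}|\xi_0|^{-2n-2}=\kappa\,\delta^{n+1}|\xi_0|^{-2n-2},$$
where $\kappa=|\det(v_0,\dots,v_n)|^2>0$ does not depend on $z$. By (6), $1-|\zeta|^2=\delta\,q_z(\hat\xi)/|\xi_0|^2$. So the factor $\delta^{n+2}$ cancels from (8), leaving
$$\kappa\int_{E_z\triangle S_z}\frac{|q_z(\hat\xi)|}{|\xi_0|^{2n+4}}\,dm=\int_{M\setminus W}q_z(V_z)\,dm.\tag{9}$$

**Step 2: the limit.** As $z\to p$, the right side of (9) stays bounded, by Lemma 1(b) and the continuity of $q_z$.

Also $\Phi_z\to\Phi_p$ in $C^1(\overline W)$. A point of $E_p$ therefore lies in $E_z$ for $z$ near $p$, by the inverse function theorem. A point outside $\Phi_p(\overline W)$ lies outside $E_z$ for $z$ near $p$. Since $\Phi_p(\partial W)$ has measure zero, $1_{E_z}\to1_{E_p}$ almost everywhere. Likewise $1_{S_z}\to1_{S_p}$ off the quadric $\partial S_p$. Fatou's lemma gives
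$$\int_{E_p\triangle S_p}\frac{\big|2\operatorname{Re}\xi_0-|\xi'|^2\big|}{|\xi_0|^{2n+4}}\,dm<\infty.\tag{10}$$

**Step 3: the order of contact.** The map $\Phi_p$ is a smooth embedding of $\overline W$, holomorphic inside, with $\Phi_p(p)=0$. It therefore restricts to a CR diffeomorphism of germs $(\partial M,p)\to(\partial E_p,0)$.

The $\xi_0$-component of $\Phi_p$ is $\rho(w,p)$ times a smooth function equal to $1$ at $p$. So at $p$, the function $2\operatorname{Re}\xi_0\circ\Phi_p$ has the same differential as the defining function $\rho(w,w)$. Consequently, in the real coordinates
$$t=2\operatorname{Re}\xi_0-|\xi'|^2,\qquad x=(\xi',y),\quad y=\operatorname{Im}\xi_0,$$
we have near $0$
$$S_p=\{t>0\},\qquad E_p=\{t>h(x)\},$$
where $h$ is smooth, $h(0)=0$ and $dh(0)=0$.

Put $\|x\|=(|\xi'|^4+y^2)^{1/4}$. Near $0$, the set $E_p\triangle S_p$ consists of the points with $t$ between $0$ and $h(x)$. Since $h=O(\|x\|^2)$, we have $|\xi_0|\le C\|x\|^2$ there. Integrating in $t$ in (10) gives, for some $\varepsilon_0>0$,
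$$\int_{\|x\|<\varepsilon_0}\frac{h(x)^2}{\|x\|^{4n+8}}\,dx<\infty.\tag{11}$$

Suppose the Taylor series of $h$ is nonzero, and let $\nu$ be the lowest weight occurring in it. The dilation $(\xi',y)\mapsto(\varepsilon\xi',\varepsilon^2y)$ has Jacobian $\varepsilon^{2n}$. So the shell $\varepsilon<\|x\|<2\varepsilon$ contributes
$$(C_0+o(1))\,\varepsilon^{2\nu-(4n+8)+2n}=(C_0+o(1))\,\varepsilon^{2(\nu-n-4)},\qquad C_0>0,$$
to (11). This contribution must tend to $0$ with $\varepsilon$. Hence
$$\nu>n+4\ge6.$$

Thus $h$ has no Taylor terms of weight $\le6$. Since $p\in\partial M$ was arbitrary, (C) shows that $\partial\Omega=\partial M$ is spherical. ∎

## References

[BS] L. Boutet de Monvel and J. Sjöstrand, *Sur la singularité des noyaux de Bergman et de Szegő*, Astérisque 34–35 (1976).

[Ca] É. Cartan, *Sur la géométrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes*, I: Ann. Mat. Pura Appl. 11 (1932); II: Ann. Scuola Norm. Sup. Pisa 1 (1932).

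[CM] S. S. Chern and J. K. Moser, *Real hypersurfaces in complex manifolds*, Acta Math. 133 (1974).

[Ch] H. Christoffers, Ph.D. thesis, University of Chicago, as cited in [HX] and [HL].

[F] C. Fefferman, *The Bergman kernel and biholomorphic mappings of pseudoconvex domains*, Invent. Math. 26 (1974).

[FK] G. B. Folland and J. J. Kohn, *The Neumann Problem for the Cauchy–Riemann Complex*, Ann. of Math. Studies 75 (1972).

[FW] S. Fu and B. Wong, *On strictly pseudoconvex domains with Kähler–Einstein Bergman metrics*, Math. Res. Lett. 4 (1997).

[G] C. R. Graham, *Scalar boundary invariants and the Bergman kernel*, in Complex Analysis II, Lecture Notes in Math. 1276 (1987).

[H] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).

[HL] X. Huang and X. Li, *Bergman–Einstein metric on a Stein space with a strongly pseudoconvex boundary*, arXiv, August 2020.

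[HX] X. Huang and M. Xiao, *Bergman–Einstein metrics, a generalization of Kerner's theorem and Stein spaces with spherical boundaries*, J. Reine Angew. Math. 770 (2021).

[L] Q.-K. Lu, *On Kaehler manifolds with constant curvature*, Chinese Math. 8 (1966).

[NS] S. Nemirovski and R. Shafikov, *Conjectures of Cheng and Ramadanov*, Russian Math. Surveys 61 (2006).

[O] T. Ohsawa, *Global realization of strongly pseudoconvex CR manifolds*, Publ. RIMS 20 (1984).

[W] S. M. Webster, *Biholomorphic mappings and the Bergman kernel off the diagonal*, Invent. Math. 51 (1979).
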